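\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\title{Continuity of the maximal Euler characteristic\\ at lamination knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{ex}[thm]{Example}

\def\bdry{\partial}
\def\reals{\mathbb R}
\def\Z{\mathscr{Z}}
\def\bow{{\bf w}}
\def\bou{{\bf u}}
\def\bov{{\bf v}}
\def\boa{{\bf a}}
\def\bx{{\bf x}}

\begin{document}
\maketitle

\begin{abstract}
Oertel defined the maximal Euler characteristic $X$ of a lamination link, and proved that its restriction to the irreducible weights on a framed train track is continuous. That restriction leaves out the classical links. We remove it for knots. In $S^3$, or in any 3-manifold in which closed orientable surfaces separate, $X$ is continuous at every lamination knot as a function on the whole cone of weights which bound in the track exterior. Neither incompressibility nor unique ergodicity is assumed. We prove the same for links under two further conditions. Some conditions are needed: continuity can fail at an irreducible link in $S^3$, and in other manifolds $X$ can be nowhere continuous.
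\end{abstract}

\section{Introduction.}

Can the genus of a lamination knot be read off from the classical links which approximate it? Lamination links were introduced by Oertel in \cite{O1}, whose terminology we follow. Let $\tau$ be an oriented train track, and let $V=V(\tau)$ be an oriented 2-dimensional fibered neighborhood of $\tau$, embedded in the interior of a compact, connected, oriented 3-manifold $M$. An invariant weight vector $\bou$ determines a link $V_\bou(\tau)$. The number $X(\bou)$ is the supremum of the Euler characteristics of its Seifert laminations carried by aspherical branched surfaces. The vector $\bou$ is {\it irreducible} if it is positive and there is no {\it reducing arc}, that is, no separatrix joining two cusps. An irreducible weight vector on a connected track is a {\it knot}. Rational weight vectors represent weighted classical links, and they are reducible unless $\tau$ is a union of circles.

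\begin{ex}\label{IntroEx}
Let $\sigma$ be the standard oriented track in a torus which carries the lines of positive slope, so that $V(\sigma)$ is a once-punctured torus. Embed two parallel copies of $V(\sigma)$ in $S^3$, orient the two tracks oppositely, and give both the same weights. The link bounds a product lamination lying between the copies. If the slope is irrational, the leaves fill the two punctured tori, and these act as barriers. If the slope is rational, the link splits into two framed curves, and a Seifert surface is free to pass between their strands. So the rational slopes have many more Seifert surfaces. We ask whether, in general, this freedom can be worth a definite amount of Euler characteristic as the rational weights approach an irreducible one.
\end{ex}

\begin{defns}
Let $\hat M$ be the exterior of $V$. Its boundary contains two copies of $V$: the {\it front}, to which Seifert laminations are attached, and the {\it back}. A weight vector $\bou$ is a 1-cycle in $V$. Placed on the front or the back, it gives classes $\bou^+,\bou^-\in H_1(\hat M;\reals)$. Let $\Z$ be the cone of non-zero invariant weight vectors with $\bou^+=0$. For $\bou\in\Z$, let $\hat X(\bou)$ be the maximal Euler characteristic of $\bou$ regarded as a peripheral link on the front of $\hat M$.

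We say $M$ is {\it separated by its surfaces} if every closed, connected, orientable surface in $M$ separates. Equivalently, 2-cycles have zero intersection number with loops. This holds for rational homology spheres and their submanifolds.
\end{defns}

A multiple of a rationally null-homologous curve system bounds a surface, and the bounding weights form a convex cone \cite[Lemma 3.2]{O1}. Hence $\Z$ is exactly Oertel's cone $\mathscr{CB}(\tau)$ of weights which bound in $\hat M$. Clearly $X\ge\hat X$ on $\Z$. The following is proved in \cite{O1}.

\begin{itemize}
\item[(A)] (Theorems 1.8 and 1.9.) The function $\hat X$ is continuous, concave, linear on rays, and finite piecewise linear on $\Z$. All its values are realized by laminations carried by finitely many aspherical oriented branched surfaces in $\hat M$.
\item[(B)] (Theorems 1.13 and 1.15.) If $V$ is adigonal and anannular, then an irreducible weight vector which bounds in $M$ lies in $\Z$, and $X=\hat X$ there. Consequently the restriction of $X$ to the irreducible vectors is continuous.
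\end{itemize}

Statement (B) compares irreducible links only with one another. These can form a very thin subset of $\Z$; compare the examples and conjecture in \cite{DS}. The classical links, on the other hand, are dense in $\Z$. Our main theorem removes the restriction for knots.

\begin{thm}\label{KnotThm}
Suppose $M$ is separated by its surfaces, and $V(\tau)$ is connected and adigonal. Then $X:\Z\to\reals$ is continuous at every irreducible $\bow\in\Z$. In particular, $X(\bow)$ is the limit of $X$ along every sequence of weighted classical links in $\Z$ converging to $\bow$.
\end{thm}

We deduce this from a criterion for links. Write $V_i$, $\tau_i$ for the components of $V$, $\tau$, and $\bow_i$ for the restriction of $\bow$ to $\tau_i$.

\begin{thm}\label{LinkThm}
Suppose $M$ is separated by its surfaces, and $V$ has no annulus component and no complementary digon. Let $\bow\in\Z$ be irreducible. Suppose that for each $i$:
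\begin{itemize}
\item[(a)] $\hat X(\bou)<0$ for every $\bou\in\Z$ with $\bou\le\bow$ and $\bou_i=\bow_i$;
\item[(b)] either $\bow_i^-\ne0$, or the back of $V_i$ is $\pi_1$-injective in $\hat M$.
\end{itemize}
Then $X:\Z\to\reals$ is continuous at $\bow$.
\end{thm}

\begin{corollary}\label{SimpleCor}
Suppose $M$ is separated by its surfaces, $V$ has no annulus component, and $\hat M$ contains no essential disk or annulus. Then $X:\Z\to\reals$ is continuous at every irreducible vector.
\end{corollary}

One might hope that $X$ is continuous at every irreducible vector in the full generality of (B). This is false. In Theorem \ref{KnotThm}, neither connectedness nor the hypothesis on $M$ can be omitted.

\begin{thm}\label{ExampleThm}
There are adigonal, anannular framed tracks of each of the following kinds.
\begin{itemize}
\item[(a)] $M=S^3$, and $X:\Z\to\reals$ is discontinuous at an irreducible vector.
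\item[(b)] $M$ is closed, $\hat M$ contains no essential disk or annulus, $\Z$ is 2-dimensional, and $X$ is discontinuous at every point of $\Z$.
\item[(c)] $M$ is closed, $\tau$ is connected, and $X:\Z\to\reals$ is discontinuous at a knot.
\end{itemize}
\end{thm}

A reducible link outside $\Z$ may still bound in $M$. We prove nothing about such links.

Splitting $V$ on a reducing arc adds a 2-handle to $\hat M$, so our theorems bound the drop in a Thurston norm \cite{T} under certain handle additions. For Dehn filling this kind of question is studied in \cite{G2,BT}. Oertel points out in \cite{O2} that a minimal genus surface may have to enter a neighborhood of the track. A different asymptotic genus, of quadratic order, is computed for right-handed flows in \cite{DR}. We know of no earlier result on the continuity of $X$ beyond (A) and (B).

Here is the plan of the proof. Suppose a classical link of total weight $n$, projectively close to $\bow$, has a Seifert surface which beats $\hat X$ by a definite fraction of $n$. In Section \ref{Front} we find such a surface meeting a spine of a parallel copy of $V$ in $O(n)$ points. In Section \ref{Chords} we change the spine and homotope the surface so that only $o(n)$ points remain. These can be removed at a cost of $o(n)$, which gives a contradiction. The examples are in Section \ref{Examples}.

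\section{Preliminaries}\label{Prelim}

We use a bicollar of $V=V\times\{0\}$ in which the front is the positive side. The sum of the entries of $\bou$ is $|\bou|$. A curve system $K$ carried by $\tau$ is identified with its weight vector, and $\#K$ is its number of components. A {\it Seifert surface} for $K$ is a compact oriented embedded surface with boundary $K$, inducing the framing given by $V$, and having no sphere components. Other closed components are allowed. Whenever we surger a surface along disks, we delete any spheres which result. This never lowers the Euler characteristic of a surface without spheres.

Give every segment of $\tau$ length one. A positive weight vector $\bou$ then makes $V$ a union $V_\bou$ of Euclidean rectangles, with horizontal leaves and vertical fibers. A {\it horizontal path} moves in the direction of $\tau$, and may run along $\bdry V$. A {\it rectangle} in $V_\bou$ is an immersed Euclidean rectangle with horizontal and vertical sides. Its {\it length} is horizontal and its {\it width} is vertical.

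\begin{lemma}\label{Uniform}
Suppose $\bow$ is irreducible and $V$ has no annulus component.

\noindent (i) For each $\ell$ there is $b>0$ such that the following holds for $\bou$ near $\bow$. There is no reducing arc or closed leaf of length at most $\ell$ in $V_\bou$. Two distinct points of a fiber, each joined to $\bdry V$ by a horizontal path of length at most $\ell$, are at least $b$ apart.

\noindent (ii) For each $\delta>0$ there is $L$ such that the following holds for $\bou$ near $\bow$. Every horizontal path of length $L$ meets every vertical segment of width $\delta$ in its component of $V_\bou$. Every rectangle of width at least $\delta$ in the interior of $V_\bou$ has length at most $L$.
\end{lemma}

\begin{proof}
In $V_\bow$ the initial segments of length $\ell+1$ of the separatrices are disjoint compact arcs, and their positions vary continuously with the weights. A maximal annulus of closed leaves has a reducing arc in its boundary. This gives (i).

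Counterexamples to the first statement of (ii), with $L\to\infty$ and $\bou\to\bow$, would subconverge to an infinite horizontal path in $V_\bow$ missing an open vertical segment. As there are no reducing arcs, this path contains a half-leaf. But every half-leaf is dense in its component, by Keane's theorem \cite{Ke}. For the second statement, a separatrix segment of length $L$ which ends at a cusp must meet the initial vertical side of the rectangle.
\end{proof}

We will need singular surfaces. Gabai \cite[Corollary 6.18]{G1} proved that the Thurston norm of a class in the second homology of a compact oriented 3-manifold is unchanged if singular representatives are allowed.

\begin{lemma}\label{Singular}
Suppose $K\in\Z$ and no component of $K$, placed on the front, is null-homotopic in $\hat M$. Let $G$ be a compact oriented surface without spheres, mapped to $\hat M$ so that $\bdry G$ goes homeomorphically to $K$, preserving orientation. Then $\chi(G)\le\hat X(K)$.
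\end{lemma}

\begin{proof}
Double $\hat M$ along annular neighborhoods of the components of $K$. Since $G$ has no disks, Gabai's theorem gives an embedded closed surface $S$, homologous to the double of $G$, whose non-sphere components have total Euler characteristic at least $2\chi(G)$. After surgery, $S$ meets the annuli only in cores. No core bounds a disk in $\hat M$, so any spheres miss the annuli and can be deleted.

The cores in each annulus have algebraic sum one. Cancel adjacent, oppositely oriented pairs by cut-and-paste along the annuli. This preserves $\chi$ and, for the same reason, creates no spheres. Now $S$ is the union of two Seifert surfaces for $K$ in $\hat M$, so $2\chi(G)\le\chi(S)\le2\hat X(K)$.
\end{proof}

A {\it spine} of $V$ is a graph in its interior of which $V$ is a regular neighborhood.

\begin{lemma}\label{Spine}
Let $K$ be as in Lemma \ref{Singular}, and let $\beta$ be a spine with at most $c$ edges which meets $K$ transversely in $q$ points. Let $G$ be a compact oriented surface without spheres, mapped to $M$ with boundary $K\times\{0\}$, and meeting $\beta\times\{1\}$ transversely in $p$ points. Then $\chi(G)\le\hat X(K)+2c(p+q)$.
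\end{lemma}

\begin{proof}
Attach the annuli $K\times[0,2]$ to $G$. There are now $p+q$ intersections with $\beta\times\{1\}$, and the boundary lies on the front of the exterior $\hat M$ of $V\times[0,2]$. Here and until Section \ref{Examples}, $M$ is separated by its surfaces. Since $K\times\{2\}$ bounds a real 2-chain in $\hat M$, it follows that $G$ has zero intersection number with every cycle in $\beta\times\{1\}$.

Push the intersections off a maximal forest of $\beta$. Each point is replaced by at most $2c$ points, and on each remaining edge the signs sum to zero. Remove the points in pairs by tubing along the edges; each tube lowers $\chi$ by two. The complement of $\beta\times\{1\}$ retracts to $\hat M$, and Lemma \ref{Singular} applies.
\end{proof}

Next we reduce the problem to classical links.

\begin{lemma}\label{Reduce}
Let $\bow\in\Z$ be positive, with $|\bow|=1$, and suppose $X:\Z\to\reals$ is not continuous at $\bow$. Then there are $\epsilon>0$, an aspherical oriented branched surface $B\subset\hat M$ with $\bdry B=\tau$, and a sequence of curve systems $K\in\Z$ with $n=|K|\to\infty$ and $K/n\to\bow$, such that:
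\begin{itemize}
\item[(i)] $K$ bounds a surface $F$ carried by $B$, without closed components, with $\chi(F)=\hat X(K)$;
\item[(ii)] $K$ has a Seifert surface in $M$ of Euler characteristic at least $\hat X(K)+\epsilon n$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $X\ge\hat X$ and $\hat X$ is continuous, there are $\epsilon>0$ and vectors $\bou\in\Z$ arbitrarily near $\bow$, possibly equal to it, having Seifert laminations $B'(\bov)$ with $B'$ aspherical and $\chi(B'(\bov))>\hat X(\bou)+\epsilon|\bou|$. After splitting $B'$ near its boundary, we may assume $\bdry B'$ is a splitting of $\tau$. Weights on $B'$ then induce weights on $\tau$ by an integral linear map. The preimage of $\Z$ is a rational cone, so we can approximate $\bov$ by rational points of this preimage. Clearing denominators gives (ii).

By (A), after passing to a subsequence, $\hat X(K)$ is the maximum of $\chi$ over the weight vectors with boundary $K$ on a single $B$. This maximum is attained at a rational point. Replace $K$ by a multiple and discard closed components to obtain (i).
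\end{proof}

Throughout Sections \ref{Front} and \ref{Chords} we assume the hypotheses of Theorem \ref{LinkThm} and fix such a sequence. We suppress its index, pass to subsequences freely, and take $n$ large. We give $V$ the geometry of $V_{K/n}$, so that the strands of $K$ are horizontal and $1/n$ apart. By Lemma \ref{Uniform}(i),
\[
\#K=o(n).
\]
The letter $C$ denotes constants independent of $n$ and of the parameters $m,\delta,\eta,\ell,\theta$ chosen below.

\section{Seifert surfaces in front of the track.}\label{Front}

The surface in Lemma \ref{Reduce}(ii) could cross $V$ any number of times. To gain control, we start from $F$ and improve it one step at a time. We regard Seifert surfaces as properly embedded in the exterior $E$ of $K$. The first lemma is a version of an argument of Scharlemann and Thompson \cite{ST} and Kakimizu \cite{Ka}.

\begin{lemma}\label{Exchange}
Let $S$ be a Seifert surface for $K$ without torus components, and suppose some Seifert surface has larger Euler characteristic. Then there is a Seifert surface $S'$, disjoint from $S$ in $E$, with $\chi(S')>\chi(S)$, which has intersection number one with every arc that leaves $S$ on its positive side and first returns on its negative side.
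\end{lemma}

\begin{proof}
If $S$ is compressible, push it off itself toward a compressing disk and compress. So assume $S$ is $\pi_1$-injective in $E$. Choose $G$ transverse to $S$, with disjoint boundary and $\chi(G)>\chi(S)$. After surgering $G$ along innermost disks of $S$, no curve of $S\cap G$ is null-homotopic in $E$.

As $M$ is separated by its surfaces, there is an integer function $h$ on the components of $E\setminus(S\cup G)$ which rises by one across $G$ and falls by one across $S$. We induct on $\max h-\min h$. Let $U$ be the closure of the set where $h$ is maximal. Its frontier consists of subsurfaces $S_U\subset S$ and $G_U\subset G$. Exchange them, setting
\[
S_1=(S\setminus S_U)\cup G_U,\qquad G_1=(G\setminus G_U)\cup S_U .
\]
No spheres arise, because the curves of $S\cap G$ are essential. So these are Seifert surfaces, and $\chi(S_1)+\chi(G_1)=\chi(S)+\chi(G)$.

Push $S\setminus S_U$ to the negative side of $S$. Then $S_1$ is disjoint from $S$. The two surfaces cobound a region which meets all of the negative side of $S$ and none of the positive side. So if $\chi(S_1)>\chi(S)$, we can take $S'=S_1$. This includes the case $\max h-\min h=1$, where $S_1=G$.

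Otherwise $\chi(G_1)\ge\chi(G)$. Push the part $S_U$ of $G_1$ to the positive side of $S$. This creates no new intersection curves, and the function associated to $S$ and $G_1$ takes values between $\min h$ and $\max h-1$. The induction continues with $G_1$.
\end{proof}

The next lemma adapts the familiar product annulus argument of sutured manifold theory \cite{G1}.

\begin{lemma}\label{Horizontal}
Let $S$ be as in Lemma \ref{Exchange}, and let $Y$ be $E$ cut along $S$. Let $P\times[0,1]$ be a product in $Y$ which meets $\bdry Y$ only in $P\times\{0\}$, on the positive side of $S$, and $P\times\{1\}$, on the negative side. Suppose every component of $P$ has genus at least two. Then there is a Seifert surface $S'$ without tori, disjoint from $S$, with $\chi(S')>\chi(S)$, which meets the product exactly in $P\times\{1/2\}$.
\end{lemma}

\begin{proof}
Start with the surface $S'$ of Lemma \ref{Exchange}. It has intersection number one with each fiber of the product. In a component of $P$, choose a genus two subsurface $P_0$ with one boundary curve. Collapsing everything outside $P_0\times[0,1]$ gives a map $Y\to P_0/\bdry P_0$. Spheres and tori have degree zero under this map, so deleting them does not affect intersection numbers with fibers.

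If the core of an annulus of $\bdry P\times[0,1]$ bounds a disk in the complement of the product, add a thickened copy of the disk to the product. Repeat as long as possible, obtaining $\hat P\times[0,1]$. The cores of the remaining annuli are then essential in $Y$, by Dehn's lemma and an innermost curve argument.

Surger $S'$ until it meets the frontier of $\hat P\times[0,1]$ only in such cores. Cancel adjacent opposite cores by cut-and-paste, leaving one in each annulus. This creates no spheres. The part of $S'$ inside $\hat P\times[0,1]$ has no disks or spheres, and it projects with degree one to each component of $\hat P$. So its Euler characteristic is at most $\chi(\hat P)$. Replace it by $\hat P\times\{1/2\}$, and delete all tori.
\end{proof}

We find suitable products between the sheets of $F$. Place the fibered neighborhood $N(B)$ in $M$ so that it ends on $V$ and contains the collar $V\times[0,2]$, in which $F$ is $K\times[0,2]$. Fix a cell structure on $B$ with the branch locus in the 1-skeleton, whose 2-cells in the collar are the products of the segments of $\tau$ with $[0,2]$. Lift it to $F$.

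Call a 2-cell of $F$ {\it $j$-thick} if at least $j$ further sheets of $F$ lie above it in the fibers of $N(B)$. Let $\Theta_j$ be the interior of the union of the closed $j$-thick cells. Let $\Theta_j^*$ be the union of the components of $\Theta_j$ of genus at least two. Moving up one sheet defines an embedding $s:\Theta_{j+1}\to\Theta_j$, so
\[
\Theta_{j+1}^*\cup s(\Theta_{j+1}^*)\subset\Theta_j^* .
\]

\begin{lemma}\label{Genus}
There is $\delta_0>0$ such that, for $m=\lceil\delta_0n\rceil$ and large $n$, the surface $\Theta_{2m}^*$ meets every $V_i\times\{1\}$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the union of the components of $\Theta_{2m}$ meeting $V_i\times\{1\}$, and suppose all of them have genus at most one. At most $Cm$ cells of $F$ fail to be $2m$-thick. Hence $\Theta$ has at most $Cm+\#K$ ends, and $\chi(\Theta)\ge-Cm-\#K$.

Let $\boa$ record the number of cells of $\Theta$ over each 2-cell of $B$. Up to errors of size $Cm$, it satisfies the linear system
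\[
\bov\ge0,\qquad \bov\text{ is invariant},\qquad \bdry\bov\le K,\qquad \bdry\bov=K\text{ on }\tau_i .
\]
Counting vertices, edges and faces expresses Euler characteristic as a fixed linear function of the cell weights, and the value of this function at $\boa$ is within $Cm$ of $\chi(\Theta)$. In both statements the errors come only from the boundaries of cells which are not thick.

The system has an exact solution, namely $F$. By Hoffman's theorem \cite{H}, an approximate solution of a solvable system of linear inequalities lies within a constant times the error of an exact solution, the constant depending only on the coefficient matrix. So there is a solution $\bov$ with $\chi(B(\bov))\ge-Cm-\#K$. Then $\bou=\bdry\bov/n$ lies in $\Z$, is at most $K/n$, equals $K/n$ on $\tau_i$, and satisfies $\hat X(\bou)\ge-C\delta_0-o(1)$. If this happened for arbitrarily small $\delta_0$ and arbitrarily large $n$, a limit of these vectors would violate hypothesis (a).
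\end{proof}

Let $x$ be a point of $\Theta^*_{2m}$ in $V_i\times\{1\}$. The points $x,sx,\dots,s^mx$ lie in $\Theta_m^*$, and they are all the points of $K\times\{1\}$ in a vertical segment $\alpha_i$ of width at least $\delta_0$. By Lemma \ref{Uniform}(ii), every component of $K$ meets some $\alpha_i$, and so lies on a component of $F$ which is not a disk. Since $F$ is maximal-$\chi$ in $\hat M$, it is $\pi_1$-injective there. Thus $K$ satisfies the hypothesis of Lemmas \ref{Singular} and \ref{Spine}.

Now regard $\tau$ as a fixed spine of $V$.

\begin{proposition}\label{FrontProp}
There is $\epsilon'>0$ such that, for large $n$, $K$ has a Seifert surface $G$ with $\chi(G)\ge\hat X(K)+\epsilon'n$ which meets $\tau\times\{1\}$ transversely in at most $Cn$ points.
\end{proposition}

\begin{proof}
Take $\epsilon'\le\min(\epsilon,\delta_0)$ small, and now put $m=\lceil\epsilon'n\rceil$. An arc component of $(K\times\{1\})\cap\Theta_m$ begins at most $m$ strands below a cusp where a separatrix begins. It ends at most $m$ strands below a cusp where a separatrix ends. By Lemma \ref{Uniform}(i), it is as long as we please if $\epsilon'$ is small. So every component, arc or circle, meets some $\alpha_i$, and
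\begin{equation}\label{AllGenus}
(K\times\{1\})\cap\Theta_m\subset\Theta_m^* .
\end{equation}

Extend $s$ to a motion $s^t$ along the fibers of $N(B)$. Working down from $j=m$, choose compact cores $T_j\subset\Theta_j^*$ with $T_{j+1}\cup sT_{j+1}$ in the interior of $T_j$. For $1\le j\le m$ define embedded products
\[
\Pi_j=\{s^tx:\ x\in T_j,\ |t-j/2|\le1/2\}.
\]
Then $\Pi_{j+1}\subset\Pi_j$. The spine $\tau$ is a definite vertical distance from $\bdry V$. So if $\epsilon'$ is small, (\ref{AllGenus}) allows us to choose $T_m$ large enough that $\tau\times\{1\}\subset\Pi_m$.

Put $F_0=F$. We construct Seifert surfaces $F_j$ without tori such that
\[
\chi(F_j)>\chi(F_{j-1}),\qquad F_j\cap\Pi_j=s^{j/2}T_j .
\]
The surface $F_0$ meets $\Pi_1$ exactly in its two horizontal ends. The displayed equation implies the same for $F_j$ and $\Pi_{j+1}$. Hence Lemma \ref{Horizontal} supplies $F_{j+1}$, unless $F_j$ already has maximal Euler characteristic. Stop when that happens or when $j=m$, and let $G=F_j$. In either case $\chi(G)\ge\chi(F)+\epsilon'n$.

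Near $\tau\times\{1\}$, the intersection of $G$ with $V\times\{1\}$ consists of horizontal arcs $1/n$ apart. So $G$ meets the spine in at most $Cn$ points.
\end{proof}

\section{From many intersections to few.}\label{Chords}

Let $G$ be given by Proposition \ref{FrontProp}. Shrink $V\times\{1\}$ to a thin neighborhood of its spine and reparametrize the collar. Then $A=G\cap(V\times\{1\})$ consists of at most $Cn$ fibers. From now on, figures in $V$ are drawn in $V\times\{1\}$, and we identify $\hat M$ with $M$ cut along this surface.

Rotate $G$ about $K$ so that it leaves $V\times\{0\}$ on the back, and make it transverse to the annuli $K\times(0,1]$. We call the arcs of intersection {\it chords}. Every point of $K\cap A$ is an end of one chord. The two ends have opposite signs, so they lie on different fibers of $A$. A chord $e$ cuts a disk from its annulus, and is thereby homotopic in $\hat M$ to a subarc $\kappa(e)$ of $K$ on the back. Any two of the arcs $\kappa(e)$ are nested or disjoint.

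\begin{defns}
Two chords are {\it adjacent} if they are opposite sides of a four-sided disk component of $G\setminus(A\cup\text{chords})$, whose other sides join consecutive points of $K\cap A$. A {\it family} is a maximal sequence $e_1,\dots,e_r$ of successively adjacent chords, and its {\it width} is $r/n$.

A family joins consecutive points $x_1,\dots,x_r$ of one fiber to consecutive points $x_1',\dots,x_r'$ of another. We may take both sequences to run upward, because the disk between $e_j$ and $e_{j+1}$ leaves $K\times[0,1]$ on the same side all along $e_j$.

A run of consecutive chords in a family is a {\it band} if the pairs $x_j,x_j'$ are joined by parallel arcs of $K$ which span a rectangle in the interior of $V$, and at least one of these arcs is $\kappa(e_j)$. The strip which a band spans in $G$ is then homotopic in $\hat M$ to this rectangle, relative to its two ends in $A$.
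\end{defns}

\begin{lemma}\label{Families}
There are at most $Cn$ families.
\end{lemma}

\begin{proof}
Contract the fibers of $A$ to vertices. The chords become the edges of a graph in $G$ without loops. If the face $f$ has $d(f)$ sides, then
\[
\chi(G)=\#A+\sum_f\bigl(\chi(f)-d(f)/2\bigr).
\]
The faces with no sides contribute at most $\#K$. Bigons contribute zero, and every other face contributes at most $-d(f)/6$. Since $\chi(G)\ge\hat X(K)\ge-Cn$, the faces other than bigons have at most $Cn$ sides in all. A bigon lies between adjacent chords unless it passes around the end of a fiber, which happens at most $2\#A$ times.
\end{proof}

If the back is compressible, the arcs $\kappa(e_j)$ of a family need not be parallel in $V$. The next lemma, which is the main point of the proof, shows that a family is nevertheless almost a band.

\begin{lemma}\label{Bands}
Let $\theta>0$. For large $n$, one can delete at most $\theta n$ chords from each family so that what remains is empty or a band.
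\end{lemma}

\begin{proof}
Suppose there is a sequence of families for which this fails. Passing to a subsequence, and sliding the two fibers concerned, we may assume these are fixed, distinct fibers in a component $V_i$. We may also assume that the two sets of endpoints converge to vertical segments $a(t)$, $a'(t)$ in $V_\bow$, where $0\le t\le d$ and $d\ge\theta$.

For each rational interval $\omega\subset(0,d)$, consider the chords of the family which start in the part of the first segment corresponding to $\omega$. Choose one with $\kappa(e)$ innermost. The interior of $\kappa(e)$ does not meet this part of the segment, so its length is bounded independently of $n$, by Lemma \ref{Uniform}(ii). After a diagonal subsequence, these arcs converge for every $\omega$ to a horizontal path $\kappa_\omega$. It joins $a(t)$ and $a'(t)$, in one direction or the other, for some $t$ in the closure of $\omega$. The chords of a family are parallel in $G$. Therefore all the $\kappa_\omega$ are homotopic in $\hat M$, with their ends sliding on the two segments.

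\medskip
\noindent{\it Claim 1: The lengths of the paths $\kappa_\omega$ are bounded.}

Suppose not. Horizontal paths of different lengths are not homotopic in $V$, so the back of $V_i$ is not $\pi_1$-injective. We show also that $\bow_i^-=0$, contrary to hypothesis (b).

Let $K_i=K\cap V_i$. Reconnect it to form a curve system $K'$, by the rule that a strand arriving at $x_j$ jumps along $e_j$ and continues from $x_j'$, and conversely. Each chord is traversed once in each direction, so $K'$ represents $K_i^-$ in $H_1(\hat M)$. The chords of the family cut $K_i\times[0,1]$ into disks and annuli, and the components of $K'$ are boundary curves of these pieces. It follows that
\begin{itemize}
\item[$(*)$] a point inside an arc $\kappa(e_j)$ lies on a component of $K'$ which is null-homotopic in $\hat M$, and whose horizontal length is at most that of $\kappa(e_j)$.
\end{itemize}

Reconnect the leaves of $V_i\subset V_\bow$ in the same way along $a$ and $a'$. The new flow is the suspension of an interval exchange. Apart from finitely many singular connections, it is a finite union of open minimal components and open annuli of closed leaves \cite[\S14.5]{KH}. In any one of these pieces, choose a closed vertical segment missing the singular connections. A sufficiently long $\kappa_\omega$ crosses the interior of this segment, by Lemma \ref{Uniform}(ii). By $(*)$, for all large $n$ the segment meets a null-homotopic component of $K'$ of bounded length. A subsequence of these components converges to a closed leaf of the new flow.

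Hence every piece is an annulus, and the itinerary of its leaves, jumps included, is followed by a null-homotopic component of $K'$. The return map along this itinerary is a translation with a fixed point. So every strand of $K'$ which follows the itinerary closes up, and is null-homotopic too. These strands account for all but $o(n)$ of the length of $K'$ and all but $o(n)$ of its jumps. Each jump is homotopic in $\hat M$ to a path of bounded length, namely one near a fixed $\kappa_\omega$, extended along the fibers. Thus $K_i^-=o(n)$ and $\bow_i^-=0$. This proves Claim 1.

\medskip
\noindent{\it Claim 2: A single family of parallel leaf segments in the interior of $V_\bow$ joins $a(t)$ to $a'(t)$ for all $0<t<d$, and it includes some $\kappa_\omega$.}

Let $L$ be the bound in Claim 1. For only finitely many $t$ does the leaf through $a(t)$ reach $\bdry V$ within distance $L$. Between two consecutive such values, choose a path $\kappa_\omega$. The leaf segments parallel to it join $a(t)$ to $a'(t)$ throughout that interval.

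At an exceptional value $t_0$ we obtain two horizontal paths joining $a(t_0)$ and $a'(t_0)$, as limits from above and below. If they agree, the two families of segments merge. Suppose they differ. There is no closed horizontal path in $V_\bow$, so they have the same direction, and neither is an initial part of the other. They must therefore separate at one cusp and rejoin at another. As there are no reducing arcs, between these cusps they are the two sides of a boundary circle of $V$ with exactly two cusps. The two paths are homotopic in $\hat M$, so this circle bounds a complementary digon, by Dehn's lemma. This is excluded, and Claim 2 follows.

\medskip
For large $n$, delete the first and last $\lfloor\theta n/2\rfloor$ chords. By Claim 2, the strands of $K$ through the remaining $x_j$ run parallel to the second fiber, and one of them is $\kappa(e_j)$. Since order is preserved, each strand joins $x_j$ to $x_j'$. So the remaining chords form a band, a contradiction.
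\end{proof}

We will push bands through $V\times\{1\}$. We need a spine whose edges are long, and which no band is forced to cross many times. The following lemma provides it.

\begin{lemma}\label{Rectangle}
Let $\ell>0$. For large $n$, each component of $V$ contains a rectangle $Q$ of length $\ell$, with embedded interior, both of whose horizontal sides meet $\bdry V$.

Moreover, let $D$ be a closed rectangle in the interior of the universal cover of $V$. If the interior of a lift of $Q$ meets a horizontal side of $D$, then either it contains a corner of $D$, or every vertical segment spanning this lift crosses both horizontal sides of $D$. At most four lifts are of the first kind.
\end{lemma}

\begin{proof}
Take a compact leaf segment of length $\ell$ in the interior of $V$, and move it up and down until it first touches $\bdry V$. The rectangles obtained in this way have finitely many widths. Let $Q$ be one of least width.

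Suppose two lifts $Q$ and $gQ$ overlap. They differ by a translation, whose vertical part $y$ we may take to be non-negative. It is less than the width of $Q$. It is not zero, since there is no closed leaf of length at most $\ell$. Let $z$ be a point of $\bdry V$ on the top side of $Q$. The horizontal distance from $z$ to $gz$ is less than $\ell$. Choose a generic leaf through $gQ$ at a height between those of $z$ and $gz$, and on it a segment of length $\ell$ passing over $z$ and under $gz$. This segment is stopped by $z$ when moved down and by $gz$ when moved up, if not sooner. It gives a rectangle of width at most $y$, a contradiction.

So the lifts have disjoint interiors, and at most four contain a corner of $D$. If any other lift meets a horizontal side of $D$, that side runs through its whole length. Since $D$ misses $\bdry V$, it cannot contain a horizontal side of the lift. Hence the other horizontal side of $D$ runs through the lift as well.
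\end{proof}

\begin{proof}[Proof of Theorem \ref{LinkThm}]
Suppose $X$ is not continuous at $\bow$, and keep the notation above. Fix $\eta>0$.

\medskip
\noindent{\it Choice of scales.} Put a mass $1/n$ at the width of each family. By Lemma \ref{Families}, a subsequence of these measures converges weakly to a finite measure $\nu$ on $[0,1]$. Choose $\delta>0$ with $\nu((0,\delta])<\eta$. Then for any fixed $\theta\in(0,\delta)$ and large $n$, at most $\eta n$ families have width in $[\theta,\delta]$. By Lemma \ref{Uniform}(ii), there is $L\ge1$ which bounds the length of every interior rectangle of width at least $\delta/3$. Put $\ell=L/\eta$.

\medskip
\noindent{\it The spine.} In each component of $V$, take $Q$ as in Lemma \ref{Rectangle}. Its width is at most $C/\ell$, by comparison of areas. By Lemma \ref{Uniform}(i), it is also bounded below in terms of $\ell$. Let $I$ be a vertical segment spanning $Q$. Cut $V$ along each separatrix until it first meets the interior of $I$. By Lemma \ref{Uniform}, the cuts have length bounded in terms of $\ell$ and are disjoint, so they do not change the topology of $V$. Each endpoint of $I$ lies on a cut or on $\bdry V$, because the horizontal sides of $Q$ meet $\bdry V$.

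The cut surface consists of at most $C$ first-return rectangles attached to $I$. Their widths do not depend on the position of $I$ in $Q$. By Lemma \ref{Uniform}(i), these widths are at least some $b>0$ which depends on $\ell$ but not on $n$. Choose one leaf in each return rectangle. These leaves and the segments $I$, slightly shortened, form a spine $\beta$ with at most $C$ edges. It meets $K$ in
\[
q\le Cn/\ell\le C\eta n
\]
points.

Choose the position of $I$ in $Q$, and the leaf in each return rectangle, uniformly at random. A horizontal segment of length $x$ then meets $\beta$ at most $x/\ell$ times on average, since $Q$ is embedded. A vertical segment of width $y$ meets $\beta$ at most $y/b$ times on average.

\medskip
\noindent{\it Pushing the bands.} Put $\theta=\min(\eta b,\delta/2)$. Discard the families of width less than $\theta$, and apply Lemma \ref{Bands} to the rest. Call a resulting band {\it wide} if its family has width greater than $\delta$, and {\it medium} otherwise. The rectangle of a wide band has length at most $L$. There are at most $\eta n$ medium bands.

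Lift the rectangle $D$ of a medium band to the universal cover. If no lift of $Q$ is of the second kind in Lemma \ref{Rectangle}, then each horizontal side of $D$ meets $\beta$ at most four times. We call such a band {\it short}. Otherwise, each vertical end of $D$ is homotopic, relative to its endpoints, to a path which meets $\beta$ at most $C$ times. This path runs along one side of $D$ almost to the nearest lift of $I$ of the second kind, crosses $D$ beside that lift, and returns along the other side.

For every wide band and every short medium band, homotope its strip in $G$ through $\hat M$ onto its rectangle in the back of $V\times\{1\}$, and then slightly through to the front. The strips are disjoint in $G$, so this can be done simultaneously. The surface may become singular and may cross $K\times\{0\}$, which does not matter. Its new intersection $J$ with $V\times\{1\}$ is obtained from $A$ by replacing the vertical ends of these rectangles by their horizontal sides. Thus $J$ is made up of:
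\begin{itemize}
\item[(1)] sides of wide bands, of total length at most $CLn$;
\item[(2)] at most $2\eta n$ sides or ends of medium bands, each of which meets $\beta$ at most $C$ times after a homotopy relative to its endpoints;
\item[(3)] the parts of $A$ outside all bands.
\end{itemize}
At most $\theta n$ chords were lost from each of at most $Cn$ families. So the parts in (3) have total width at most $C\theta n+C$.

For some choice of $\beta$, therefore, $J$ is homotopic in $V$, relative to its endpoints, to a 1-manifold which meets $\beta$ in
\[
p\ \le\ \frac{CLn}{\ell}+C\eta n+\frac{C\theta n+C}{b}\ \le\ C\eta n+\frac Cb
\]
points. Extend this homotopy to $G$, preserving the collar coordinate. Proposition \ref{FrontProp} and Lemma \ref{Spine} now give
\[
\hat X(K)+\epsilon'n\ \le\ \chi(G)\ \le\ \hat X(K)+C\eta n+C/b .
\]
Letting $n\to\infty$, we get $\epsilon'\le C\eta$. Since $\eta$ was arbitrary, this is a contradiction.
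\end{proof}

\begin{proof}[Proof of Theorem \ref{KnotThm}]
If $V$ is an annulus, $\Z$ is a ray and there is nothing to prove. If $V$ has a complementary digon then, being adigonal, it is a once-punctured torus. The kernel of $\bou\mapsto\bou^+$ is rational and isotropic for the intersection form, so in that case $\Z$ contains no irreducible vector. We may therefore assume $V$ has no complementary digon.

If $\hat X(\bow)\ge0$, the surfaces of Lemma \ref{Reduce}(ii) cannot exist, since their Euler characteristics are at most $\#K=o(n)$. So $X$ is continuous at $\bow$.

If $\hat X(\bow)<0$, hypothesis (a) of Theorem \ref{LinkThm} holds. To check (b), suppose $\bow^-=0$. Real 2-chains in $\hat M$ bounded by the front and back copies of $\bow$, together with the product between these copies, form a 2-cycle in $M$. It has non-zero intersection number with a closed transversal to the leaves of $V_\bow$. This is impossible, since $M$ is separated by its surfaces. So $\bow^-\ne0$, and Theorem \ref{LinkThm} applies.
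\end{proof}

\begin{proof}[Proof of Corollary \ref{SimpleCor}]
The back is $\pi_1$-injective, so (b) holds and there are no complementary digons. If $\hat X(\bou)\ge0$ for some $\bou\in\Z$, then by (A) some non-empty curve system carried by $\tau$ bounds a disk or an annulus in $\hat M$. This surface is inessential, so its boundary is null-homologous in the double of $V$, and hence in $V$. But a non-zero weight vector is non-zero in $H_1(V)$. So (a) holds.
\end{proof}

\section{Discontinuities.}\label{Examples}

\begin{proof}[Proof of Theorem \ref{ExampleThm}(a)]
Take a negative Hopf band with core $b$ in the lower half-space, meeting the horizontal plane in a long rectangle $R$ along $b$. Plumb positive Hopf bands with cores $a$ and $c$ onto two disjoint squares of $R$, inside disjoint half-balls in the upper half-space. The result is a twice-punctured torus $\Sigma$. One boundary component $L_1$ consists of the two edges of the middle part of $R$ and an arc from each of the upper bands. It is a connected sum of two unknots lying in the upper half-space, so it bounds a disk disjoint from $b$.

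By \cite{St}, $\Sigma$ is a fiber surface whose monodromy is the product of the twists $T_aT_c$ and $T_b^{-1}$. Identify the interior of $\Sigma$ with $\reals^2/\mathbb Z^2$ punctured at $(0,0)$ and $(0,1/2)$, with $a,c$ horizontal and $b$ vertical. The two factors are isotopic to the shears $(x,y)\mapsto(x+2y,y)$ and $(x,y)\mapsto(x,x+y)$. So the monodromy is freely isotopic to a linear Anosov map $\phi$.

Slit the unstable foliation of $\phi$ along the leaves through the punctures. This gives an oriented track with weights $\bx_0$, which are irreducible because the slope is irrational. Linear foliations of nearby slopes correspond to nearby weights. Both punctures lie on one leaf of the foliation parallel to $b$, so that foliation is a multiple of $b$. It follows that suitable multiples $\bx_j$ of the curves $\phi^j(b)$ converge to $\bx_0$.

Let $V_1,V_2$ be copies of this track neighborhood in two nearby fibers of the exterior of $\bdry\Sigma$, with fronts facing each other and tracks oppositely oriented. Let $W$ be the untwisted Whitehead double of $L_1$, inside the tubular neighborhood of $L_1$. Let $V_3$ be an annulus giving $W$ its Seifert framing, and put $V=V_1\cup V_2\cup V_3$. The curve $W$ bounds a surface in the tubular neighborhood, so every vector $(\bx,\bx,1)$ lies in $\Z$.

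The manifold $\hat M$ is built from two copies of $\Sigma\times[0,1]$, a Whitehead link exterior, and a solid torus, glued along annuli which are $\pi_1$-injective on both sides. Hence every essential curve in $V$ is essential in $\hat M$. So $V$ is adigonal and $\hat X\le0$. It is anannular, because its only boundary curves without cusps are those of $V_3$. By (B), $X(\bx_0,\bx_0,1)\le0$.

On the other hand, flowing around the fibration gives an isotopy of $S^3$ which fixes $W$ and carries the two copies of $\phi^j(b)$ to two copies of $b$. These cobound a thin annulus. The knot $W$ bounds a disk in a neighborhood of the disk bounded by $L_1$, disjoint from this annulus. Thus $X(\bx_j,\bx_j,1)\ge1$ for all $j$.
\end{proof}

The other two examples exploit the fact that a framed closed curve can be turned over, exchanging its front and back.

\begin{lemma}\label{Splice}
Let $V$, without annulus components, lie in a closed manifold $M_0$. Let $\Z_0$ be a rational polyhedral cone of non-zero weights on which $\bou^+=\bou^-=0$. Suppose there is a loop $\gamma\subset V$ whose intersection number $\gamma\cdot\bou$ is positive on $\Z_0$. Then $V$ embeds in a closed manifold $M$, with the same cone $\Z$, so that $\hat M$ has no essential disk or annulus, and $X(\bou)\ge\hat X(\bou)+|\bou|$ on every rational ray of $\Z_0$.
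\end{lemma}

\begin{proof}
By Myers \cite[Theorem 1.1]{My}, the front copy of $\gamma$ is homotopic in $\hat M_0$ to a knot $\gamma'$ whose exterior in $\hat M_0$ is irreducible and has no essential disk or annulus. Replace a tubular neighborhood of $\gamma'$ by the exterior $E_g$ of a knot of genus $g\ge1$ in $S^3$, matching the longitude of $E_g$ with the meridian of $\gamma'$. This defines $M$. The homology of the track exterior is unchanged, so $\Z$ is unchanged. The torus $\bdry E_g$ is incompressible. Minimizing intersections with it shows that $\hat M$ has no essential disk or annulus.

Let $F\subset\hat M$ be a Seifert surface for $K\in\Z_0$, surgered to meet $\bdry E_g$ in essential curves. None of the resulting pieces is a disk. The part in $E_g$ represents $\gamma\cdot K$ times a generator of $H_2(E_g,\bdry E_g)$, and this generator has Thurston norm $2g-1$. Therefore
\[
\hat X(\bou)\le-(2g-1)\,\gamma\cdot\bou\qquad\text{on }\Z_0 .
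\]

For each extreme ray of $\Z_0$, choose a surface in $\hat M_0$ bounded by a corresponding curve system on the back. It has zero intersection number with $\gamma'$, so after tubing it misses $\gamma'$. It then lies in $\hat M$ for every $g$. By concavity in (A), applied to the back, every $\bou\in\Z_0$ bounds from the back with Euler characteristic at least $-C|\bou|$, where $C$ is independent of $g$.

A link on a rational ray splits into annuli. Rotating each annulus through $\pi$ about its core is an isotopy which preserves the orientation of the leaves and exchanges front and back. So $X(\bou)\ge-C|\bou|$ on rational rays. Now take $g$ large.
\end{proof}

In the situation of the lemma, (B) gives $X=\hat X$ at irreducible vectors. Since $\hat X$ is continuous, $X$ is discontinuous at every point of $\Z_0$ in the closure of its irreducible vectors.

\begin{proof}[Proof of Theorem \ref{ExampleThm}(b),(c)]
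For (b), put the two punctured tori of Example \ref{IntroEx} in two different fibers of $M_0=T^2\times S^1$, with fronts facing each other. Then $\Z$ is the 2-dimensional cone of vectors $(\bx,\bx)$, and these bound on both sides. Apply Lemma \ref{Splice} with $\Z_0=\Z$, and with $\gamma$ a curve of slope $-1$ in one of the tori. The irrational slopes are irreducible and dense.

For (c), we use the pseudo-Anosov map of Arnoux and Yoccoz \cite{AY} on the closed surface $\Sigma$ of genus three. Its unstable foliation is orientable and has two six-pronged singularities. Its stretch factor is a root of $x^3-x^2-x-1$. Slitting the foliation along separatrices gives a connected $V\subset\Sigma$ and an irreducible $\bow$.

The class of $\bow$ in $H_1(\Sigma;\reals)$ is an eigenvector whose eigenvalue is, up to sign, the stretch factor. No product of two roots of the polynomial equals one. So the eigenspaces of the conjugate eigenvalues span a rational Lagrangian subspace containing this class. Choose a handlebody bounded by $\Sigma$ in which this subspace vanishes, and let $M_0$ be its double. Let $\gamma$ be a closed transversal to $V_\bow$. Let $\Z_0$ be a small rational cone containing $\bow$, consisting of weights whose classes lie in the subspace. Lemma \ref{Splice} now applies.
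\end{proof}

Embedding this last handlebody in $S^3$ instead, with the front of $V$ facing into it, gives a non-classical lamination knot in $S^3$ to which Theorem \ref{KnotThm} applies.

\begin{thebibliography}{99}

\bibitem{AY} P. Arnoux and J.-C. Yoccoz, \emph{Construction de diff\'eomorphismes pseudo-Anosov}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 75--78.

\bibitem{BT} K. L. Baker and S. A. Taylor, \emph{Dehn filling and the Thurston norm}, arXiv:1608.02443.

\bibitem{DR} P. Dehornoy and A. Rechtman, \emph{Vector fields and genus in dimension 3}, arXiv:1910.03450.

\bibitem{DS} I. Dynnikov and A. Skripchenko, \emph{Minimality of interval exchange transformations with restrictions}, arXiv:1510.03707.

\bibitem{G1} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem{G2} D. Gabai, \emph{Foliations and the topology of 3-manifolds. II}, J. Differential Geom. \textbf{26} (1987), 461--478.

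\bibitem{H} A. J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Research Nat. Bur. Standards \textbf{49} (1952), 263--265.

\bibitem{Ka} O. Kakimizu, \emph{Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. \textbf{22} (1992), 225--236.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{Ke} M. Keane, \emph{Interval exchange transformations}, Math. Z. \textbf{141} (1975), 25--31.

\bibitem{My} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem{O1} U. Oertel, \emph{Lamination links in 3-manifolds}, arXiv:1707.08094, version of December 2018.

\bibitem{O2} U. Oertel, \emph{A Seifert algorithm for lamination links}, arXiv:1708.00061.

\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Finding disjoint Seifert surfaces}, Bull. London Math. Soc. \textbf{20} (1988), 61--64.

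\bibitem{St} J. R. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978, 55--60.

\bibitem{T} W. P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\end{thebibliography}
\end{document}
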